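\documentclass{epl2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}

\title{Reentrant transitions of boson tubes beyond mean field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{A Gutzwiller calculation predicts that a square array of condensate tubes can lose and then regain its phase coherence as a potential along the tubes is made stronger. We prove this effect for the exact ground state of a three-dimensional lattice Hamiltonian, in the thermodynamic limit and at a large but fixed number of atoms per tube. One number computed from the Gross-Pitaevskii equation gives sufficient conditions for both the superfluid and the Mott insulating phase. It follows that reentrance occurs, for suitable transverse parameters, with every continuous longitudinal potential whose minima form a set of measure zero. This includes periodic as well as quasiperiodic lattices, and each tube stays coherent throughout. We also construct potentials that produce arbitrarily many reentrant transitions.}

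\begin{document}
\maketitle

\section{Introduction}

Optical lattices can divide a Bose-Einstein condensate into an array of tubes \cite{greiner1} and can drive it into a Mott insulator \cite{greiner2}. For tubes of finite length, weak tunneling turns the three-dimensional superfluid (3D SF) into a two-dimensional Mott insulator (2D MI). This transition and the related dimensional crossover have been studied with Luttinger liquid theory \cite{ho,gangardt} and by quantum Monte Carlo \cite{bergkvist,yao}. At large filling the repulsion also widens the tubes and changes the tunneling \cite{oosten}.

Cetoli and Lundh \cite{cl1,cl2} proposed that this widening produces the sequence SF--MI--SF as a longitudinal potential grows. They computed one orbital per tube numerically and treated the resulting Bose-Hubbard model in the Gutzwiller approximation. In Ref.~\cite{cl2} they found reentrance for one quasiperiodic potential, with 2500 to 2700 atoms per tube. For a periodic potential they found no parameters at which the tubes stay coherent, and they left open the effect of longitudinal phase fluctuations. Reentrance has also been found numerically in ladders and quasiperiodic chains \cite{danshita,roux}.

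The rigorous results known to us concern other systems. Reflection positivity gives condensation for half-filled hard-core bosons, which have a Mott transition in a staggered field \cite{alssy}, and long-range order for quantum rotors \cite{wps}. Recent work establishes the transition of the Gutzwiller functional \cite{flpp} and condensation in the homogeneous dilute hard-sphere gas \cite{oai}.

In this Letter we prove reentrance without an orbital ansatz or a mean field decoupling, keeping all longitudinal fluctuations. We use a lattice model with sites $i=(c,z)$, where $c\in\mathbb Z_{2M}^2$ labels a column and $z\in\mathbb Z_L$, $L\ge3$. The transverse potential of Ref.~\cite{cl2} is sampled at two points per period. It then equals $\nu_cW$, where $\nu_c$ is the number of odd coordinates of $c$. Each of the $M^2$ cells contains one \emph{tube} ($\nu_c=0$) and three \emph{barrier} columns, into which the tube can widen. The longitudinal one-particle Hamiltonian is
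\begin{equation}
(h\phi)_z=s(2\phi_z-\phi_{z+1}-\phi_{z-1})+Vf_z\phi_z .
\end{equation}
With the notation $[A]_c=\sum_{z,z'}A_{zz'}a^\dagger_{cz}a_{cz'}$, the many-body Hamiltonian is
\begin{equation}\label{H}
H=\sum_c[h+\nu_cW-\mu]_c+\frac U2\sum_in_i^2
-t\sum_{\langle cc'\rangle,z}(a^\dagger_{cz}a_{c'z}+\mathrm{h.c.})
-\lambda\sum_i(a_i+a_i^\dagger).
\end{equation}
We set $U=g/N$ and $t=\tau/N$, where the integer $N$ is the number of atoms per cell and $s,g,\tau,W>0$. The limit $M\to\infty$ is taken at fixed $N$.

For $\lambda>0$ the ground state $\psi$ is unique and strictly positive in the occupation basis. Choose $\mu$ so that it has $NM^2$ atoms on average, and define
\begin{equation}
\mathcal C_{M,\lambda}=\frac{\sum_z\langle a_{0z}\rangle^2}{\sum_z\langle n_{0z}\rangle},
\qquad
\mathcal C=\liminf_{\lambda\downarrow0}\,\liminf_{M\to\infty}\,\mathcal C_{M,\lambda}.
\end{equation}
The array is a \emph{3D SF} if $\mathcal C>0$. It is a \emph{2D MI} if both of the following hold.
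\begin{itemize}
\item $\limsup_M\mathcal C_{M,\lambda}\to0$ as $\lambda\downarrow0$.
\item At $\lambda=0$ and some $\mu=\mu_0$, the ground state is unique, has exactly $NM^2$ atoms and has a gap uniform in $M$. In infinite volume $\langle a_i^\dagger a_j\rangle$ decays exponentially.
\end{itemize}

Our criterion uses the Gross-Pitaevskii (GP) problem of one column. Let $\phi=\phi[\mu]\ge0$ minimize $\langle\phi,(h-\mu)\phi\rangle+\frac g2\sum_z\phi_z^4$, which is strictly convex in $\rho=\phi^2$. Let $\varepsilon_0$ be the lowest eigenvalue of $h$, and put
\begin{equation}
D=h+g\rho-\mu\ge0,\qquad \sigma(\mu)=\sum_z\rho_z .
\end{equation}
For $\mu\le\varepsilon_0$ we have $\phi=0$. For $\mu>\varepsilon_0$, $\phi$ is strictly positive and spans the kernel of $D$. Differentiating $D\phi=0$ gives
\[
\xi:=\partial_\mu\rho=2\phi\,(D+2g\rho)^{-1}\phi>0 .
\]
Equivalently $\Gamma\xi=1$, where $\Gamma=\frac12\phi^{-1}(D+2g\rho)\phi^{-1}$. Hence
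\begin{equation}\label{kappa}
\sigma'=\sum_z\xi_z=\langle\xi,\Gamma\xi\rangle
=g\sum_z\xi_z^2+\frac s2\sum_z\phi_z\phi_{z+1}
\Big(\frac{\xi_z}{\rho_z}-\frac{\xi_{z+1}}{\rho_{z+1}}\Big)^2 .
\end{equation}
Define $\bar\mu$ by $\sigma(\bar\mu)=1$. With $\phi=\phi[\bar\mu]$, set
\begin{equation}\label{K}
\kappa=\sigma'(\bar\mu),\qquad
J=\tau^2\langle\phi,(h+W-\bar\mu)^{-1}\phi\rangle,\qquad K=\kappa J .
\end{equation}
If $\bar\mu-\varepsilon_0\ge W$ we say that the barriers are \emph{flooded}, and set $J=K=\infty$ instead. In the usual Josephson description \cite{kramer}, $1/(\kappa N)$ is the charging energy and $J/N$ is the coupling between tubes. Finally let $\omega_p=4-2\cos p_1-2\cos p_2$. Since $\omega_p\ge4|p|^2/\pi^2$,
\begin{equation}
I:=\int_{[-\pi,\pi]^2}\frac{d^2p}{(2\pi)^2}\,\omega_p^{-1/2}\le\ln(1+\sqrt2)<0.89 .
\end{equation}

\begin{theorem}\label{T1}
There is a universal constant $K_0>0$ such that, for any $L,f,V,s,g,\tau,W$, the following hold for all sufficiently large $N$, locally uniformly in $V$ and $\tau$.

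(a) In the ground states above, the mean number of atoms of a tube outside its condensate orbital is bounded independently of $N$ and $M$.

(b) If $K>4I^2$, the array is a 3D SF, and $\mathcal C\ge1-2I/\sqrt K-o(1)$ as $N\to\infty$.

(c) If $K<K_0$, the array is a 2D MI.
\end{theorem}

The next three sections prove the three parts. In them the constants $C$ and the error terms are independent of $M$ and of $0\le\lambda\le1/N$. All estimates remain valid when $V$ and $\tau$ depend on $N$ and converge, which gives the local uniformity.

\section{Coherence along the tubes}

Let $\mu$ lie in a bounded set. Let $\rho^c$ and $D_c$ be the GP quantities at chemical potential $\mu-\nu_cW$. Completing the square shows that the first two terms of (\ref{H}) equal $\sum_cG_c$ up to a constant, where
\begin{equation}\label{G}
G_c=[D_c]_c+\frac g{2N}\sum_z(n_{cz}-N\rho^c_z)^2\ge0 .
\end{equation}
Let $E$ be the ground state energy and $q(\Phi)=\langle\Phi,(H-E)\Phi\rangle$. For large $N$ and every $\Phi$ in the form domain,
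\begin{equation}\label{local}
\langle\Phi,G_c\Phi\rangle\le2q(\Phi)+C\|\Phi\|^2 .
\end{equation}

To prove this, write $H=G_c+H'+T_c$, where $T_c$ contains the transverse hopping and source terms touching $c$. As a trial state, take the coherent state $\sqrt{N\rho^c}$ times a nonnegative ground state of $H'$. It has $\langle G_c\rangle\le C$ and $\langle T_c\rangle\le0$, so $H-E\ge G_c+T_c-C$. The number of atoms in a column obeys $\hat N_c\le C(N+G_c)$. Therefore $T_c\ge-C-(C/N)\sum_{c'}G_{c'}$, with the sum over $c$ and its four neighbors. Choosing the column that maximizes $\langle\Phi,G_c\Phi\rangle$ gives (\ref{local}).

We also need a tail bound. Fix a finite set $\Omega$ of columns, containing $N_\Omega$ atoms. Let $\mathcal B_\delta$ be the set of configurations with $|n_{cz}/N-\rho^c_z|>\delta$ somewhere in $\Omega$. Then
\begin{equation}\label{tail0}
\sum_{n\in\mathcal B_\delta}(N+N_\Omega)\,\Phi(n)^2\le C_\delta\big(q(\Phi)+\|\Phi\|^2/N\big).
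\end{equation}
Indeed, choose $\chi^2+\bar\chi^2=1$, both Lipschitz in the variables $n_i/N$ of $\Omega$, with $\chi=1$ on $\mathcal B_\delta$ and $\chi=0$ outside $\mathcal B_{\delta/2}$. One move changes them by at most $C_\delta/N$. The IMS localization formula and (\ref{local}) thus give
\[
q(\chi\Phi)+q(\bar\chi\Phi)\le q(\Phi)+C_\delta N^{-2}\big(N\|\Phi\|^2+q(\Phi)\big).
\]
On the support of $\chi$, the squares in (\ref{G}) sum over $\Omega$ to at least $(N+N_\Omega)/C_\delta$. Applying (\ref{local}) to $\chi\Phi$ and absorbing $C\|\chi\Phi\|^2$ proves (\ref{tail0}).

Now take $\Phi=\psi$ in (\ref{local}). The mean number of atoms per cell is
\[
N\big[\sigma(\mu)+2\sigma(\mu-W)+\sigma(\mu-2W)\big]+O(\sqrt N).
\]
It is monotone in $\mu$. At filling $N$, the chemical potential therefore tends to the value $\mu_*$ at which the bracket equals one. If $J<\infty$ then $\mu_*=\bar\mu$, and otherwise $\mu_*\ge\varepsilon_0+W$. In both cases the matrix $D_c$ of a tube has a gap above its zero mode, so (\ref{local}) proves part (a). The same argument applies at the value $\mu_0=\bar\mu+o(1)$ chosen below.

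\section{Superfluid phase}

We combine an infrared bound with a sum rule, following the strategy of Refs.~\cite{fss,kls}. Here the bound comes from the variational principle instead of reflection positivity. It applies to ratios of ground state amplitudes, whose relation to condensation goes back to Penrose and Onsager \cite{po}.

Let $\lambda>0$. In the occupation basis,
\[
(H\Phi)(n)=P(n)\Phi(n)-\sum_{n'}T(n,n')\Phi(n'),
\]
where $P$ is a quadratic polynomial and $T\ge0$ is symmetric. A prime denotes evaluation at $n'$. Sums containing $T$ run over ordered pairs unless indicated. We write $n\pm i$ for $n$ with an atom added or removed at $i$, and $\E$ for the average with weight $\psi^2$. Define
\begin{equation}
\cE(F_1,F_2)=\tfrac12\sum T\psi\psi'\,\overline{(F_1'-F_1)}(F_2'-F_2),
\qquad \cE(F)=\cE(F,F)=q(F\psi),
\end{equation}
and
\begin{equation}
u_i(n)=\frac{\psi(n-i)}{\psi(n)},\qquad w_i=u_i^2,\qquad
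\Phi_{ij}=\psi u_iu_j,\qquad\Phi_i=\psi w_i ,
\end{equation}
with $u_i=0$ if $n_i=0$. Note that $\E w_i=1$. The goal is an upper bound on
\[
\Lambda=\max_z\E\,w_{0z}^2\ge1 .
\]

All sums below converge. The eigenvalue equation gives $T\psi'/\psi\le P-E$, so the ratios grow at most polynomially in the total number $\hat N$. At fixed volume $H$ grows quadratically in $\hat N$. The identity $q(F\psi)=\cE(F)$, applied to truncated powers of $\hat N$, then shows inductively that all moments are finite.

\emph{Step 1: an exact inequality.}
If a move changes $n_i$ between $k-1$ and $k$, put $\alpha_i=\sqrt{1-1/k}$. For other moves put $\alpha_i=1$. For $n_i\ge1$, the eigenvalue equation at $n-i$ reads
\[
\sum_{n'}T\alpha_i\psi'u_i'=(P(n-i)-E)\,\psi u_i .
\]
Set $b_i=u_i(\alpha_iu_i'-u_i)$ and $B_{ij}=\sum T\psi\psi'b_ib_j$. Expanding the product gives
\begin{equation}\label{B}
B_{ij}=\sum T\alpha_i\alpha_j\Phi_{ij}\Phi_{ij}'
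-\sum_n\big[P(n-i)+P(n-j)-P(n)-E\big]\Phi_{ij}^2 .
\end{equation}
The bracket equals $P(n-i-j)-E-U\delta_{ij}$. For $i\ne j$, the right side is therefore $-q(\widetilde\Phi)$ with $\widetilde\Phi(m)=\Phi_{ij}(m+i+j)$. Hence $B_{ij}\le0$.

Next split $b_i$ into its parts odd and even under $n\leftrightarrow n'$:
\[
b_i=\tfrac12(w_i'-w_i)-\big[(1-\alpha_i)u_iu_i'+\tfrac12(u_i-u_i')^2\big].
\]
The two parts are orthogonal, and both terms in the bracket are nonnegative. Consequently, for all $i,j$,
\begin{equation}\label{key}
\tfrac12\cE(w_i,w_j)\le B_{ij}-X_{ij},\qquad
X_{ij}=\sum T(1-\alpha_i)(1-\alpha_j)\Phi_{ij}\Phi_{ij}'\ge0 .
\end{equation}
In particular $\cE(w_i,w_j)\le0$ whenever $i\ne j$.

\emph{Step 2: the diagonal terms.}
Let $i$ be a tube site at height $z$. To the right side of (\ref{key}) with $j=i$, add the nonnegative values of $q$ on the functions $\Phi_i(m+2i)$ and $\mathbf 1_{m_i=0}\Phi_i(m+i)$. All moves that leave $n_i$ unchanged cancel, and we obtain
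\begin{equation}\label{diag0}
\tfrac12q(\Phi_i)\le U\|\Phi_i\|^2+C\sum_{n_i=1}\Phi_i^2+\sum T\gamma\,\Phi_i\Phi_i' .
\end{equation}
On moves that change $n_i$ with $k\ge2$,
\[
\gamma=2\sqrt{1-1/k}-1-\sqrt{1-2/k}=\frac1{4k^2}+O(k^{-3}),\qquad\gamma\ge0,
\]
and $\gamma=0$ on all other moves.

The last sum in (\ref{diag0}) is at most $\sum_n\Phi_i^2\sum_{n'}T\gamma$. Let $\Omega$ consist of the tube and its four neighbors, and let $\delta$ be small. Outside $\mathcal B_\delta$,
\[
N\Big(U+\sum_{n'}T\gamma\Big)=g+\frac{s(\phi_{z+1}+\phi_{z-1})}{2\phi_z^3}+O(\delta)+o(1)
=\Gamma_{zz}+O(\delta)+o(1).
\]
On $\mathcal B_\delta$, which contains $\{n_i=1\}$, we have $1+\sum_{n'}T\gamma\le CN^{-1/2}(N+N_\Omega)$. By (\ref{tail0}), this set contributes at most $C_\delta N^{-1/2}(q(\Phi_i)+\Lambda/N)$. Absorb the term in $q(\Phi_i)$, and let $\delta\to0$ after $N\to\infty$. The result, inserted again in (\ref{tail0}), gives
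\begin{equation}\label{diag}
\cE(w_i)\le2(\Gamma_{zz}+o(1))\frac\Lambda N,\qquad
\sum_{\mathcal B_\delta}(N+N_\Omega)\Phi_i^2\le C_\delta\frac\Lambda N .
\end{equation}

\emph{Step 3: transport along a tube.}
For any site put $A_i=a_i\psi$ and $v_i=\psi^2/A_i$, so that $v_i(m)=\Phi_i(m+i)/\sqrt{m_i+1}$. A bond with hopping amplitude $t_{ij}$, and the source at $i$, contribute to $\cE(F)$ the terms
\begin{align*}
\cE_{ij}(F)&=t_{ij}\sum_mA_iA_j\,|F(m+i)-F(m+j)|^2,\\
\cE_i(F)&=\lambda\sum_m\psi A_i\,|F(m+i)-F(m)|^2 .
\end{align*}
Since $\E Fw_i=\sum_m\psi(m)^2F(m+i)$, the Schwarz inequality gives
\begin{equation}\label{transport}
|\E F(w_i-w_j)|^2\le R_{ij}\,\cE_{ij}(F),\qquad
|\E F(w_i-1)|^2\le\frac{\|v_i\|}\lambda\,\cE_i(F),
\end{equation}
where $R_{ij}=\langle v_i,v_j\rangle/t_{ij}$.

For a tube site, (\ref{diag}) gives $\|v_i\|^2=(\|\Phi_i\|^2+o(\Lambda))/(N\rho_z)$. Longitudinal bonds thus have $R_{ij}=O(\Lambda/N)$. Taking $F=w_i-w_j$ in (\ref{transport}) yields $\|\Phi_i-\Phi_j\|^2=O(\Lambda/N)$. Hence, for all $i,j$ in the same tube,
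\begin{equation}\label{norms}
\E w_iw_j=(1+o(1))\Lambda,\qquad \|v_i\|^2=(1+o(1))\frac\Lambda{N\rho_z}.
\end{equation}

Commuting $a_i$ through $H$ gives, at any site,
\begin{equation}\label{A}
(H-E)A_i=\sum_jt_{ij}A_j+\lambda\psi-d_iA_i,\qquad
d_i=h_{zz}+\nu_cW-\mu+U(n_i+\tfrac12).
\end{equation}
The elementary inequality $\psi'^2/A_i'\ge2(\psi/A_i)\psi'-(\psi/A_i)^2A_i'$ implies the pointwise bound $(H-E)v_i\le-v_i\,[(H-E)A_i]/A_i$. For a tube site, multiply by $v_i$ and sum, keeping only the two longitudinal neighbors $j$. This gives
\begin{equation}\label{sub}
q(v_i)+s\sum_j\sum_m\frac{v_i^3}{v_j}\le\langle v_i,d_iv_i\rangle
=\Big(s\,\frac{\phi_{z+1}+\phi_{z-1}}{\phi_z}+o(1)\Big)\|v_i\|^2 .
\end{equation}
The equality uses (\ref{diag}) and $D\phi=0$. For a neighbor $j$ at height $z'$, we also have
\[
\sum_m\frac{v_i^3}{v_j}\ge\frac{\|v_i\|^4}{\langle v_i,v_j\rangle}
\ge\frac{\|v_i\|^3}{\|v_j\|}=\Big(\frac{\phi_{z'}}{\phi_z}+o(1)\Big)\|v_i\|^2 .
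\]
Since $q\ge0$, (\ref{sub}) forces these inequalities to be asymptotically equalities. Therefore
\begin{equation}\label{rigid}
q(v_i)=o(\Lambda/N),\qquad
\langle v_i,v_j\rangle=(1+o(1))\frac\Lambda{N\phi_z\phi_{z'}} .
\end{equation}

For the same bond, $1-\alpha_i\ge1/(2k)$ gives
\[
X_{ij}\ge\frac s2\sum_m\frac{\Phi_{ij}(m+i)\,\Phi_{ij}(m+j)}{\sqrt{(m_i+1)(m_j+1)}}
\ge\frac s2\langle v_i,v_j\rangle-o(\Lambda/N).
\]
For the last step, restrict the sum to $m_i,m_j\ge N/C$. There, replace the two factors $\Phi_{ij}=\sqrt{\Phi_i\Phi_j}$ by $\Phi_i$ and $\Phi_j$, using $\|\Phi_i-\Phi_j\|^2=O(\Lambda/N)$. Then remove the restriction by (\ref{diag}).

Now $\Gamma_{zz'}=-s/(2\phi_z\phi_{z'})$ for neighbors, and the other off-diagonal entries vanish. So $\cE(w_i,w_j)\le2(\Gamma_{zz'}+o(1))\Lambda/N$ for every pair in a tube. For $x\in\mathbb Z_M^2$ define $Y_x=\sum_z\xi_zw_{2x,z}/\sum_z\xi_z$, with $\xi$ taken at $\mu_*$. Since $\xi>0$, (\ref{kappa}) and Step 1 give
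\begin{equation}\label{Y}
\cE(Y_0)\le\frac{(2+o(1))\Lambda}{\sigma'(\mu_*)N},\qquad
\cE(Y_0,Y_x)\le0\quad(x\ne0).
\end{equation}

\emph{Step 4: transport across a barrier.}
Let $i_z$ be the sites of a tube and $j_z$ those of an adjacent barrier column, whose GP matrix is $D_b$. Choose fixed weights $\theta_z>0$ with sum one. For any positive function $A$, the inequality $2FF'\le F^2A'/A+F'^2A/A'$ gives Barta's bound
\[
q(F)\ge\sum_mF^2\,[(H-E)A]/A .
\]
Apply it to $F_z=\theta_zv_{i_z}$ and $A=A_{j_z}$, insert (\ref{A}), and sum over $z$. The same inequality combines the two terms belonging to each longitudinal bond of the barrier. Dropping nonnegative terms, we find
\begin{align*}
t^2\sum_z\theta_z^2R_{i_zj_z}
&\le\sum_z\big[q(F_z)+\langle F_z,d_{j_z}F_z\rangle-2s\langle F_z,F_{z+1}\rangle\big]\\
&=\frac\Lambda N\big[\langle\theta/\phi,D_b\,\theta/\phi\rangle+o(1)\big],
\end{align*}
by (\ref{diag}), (\ref{norms}) and (\ref{rigid}).

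We choose $\theta$ using the GP quantities at $\mu_*$. If $J<\infty$, take $\theta\propto\phi\,D_b^{-1}\phi$. If the barriers are flooded, $D_b$ has a positive zero mode, and we take $\theta/\phi$ proportional to it. In both cases
\begin{equation}\label{R}
2\sum_z\theta_z^2R_{i_zj_z}\le R:=2N\Lambda\,(J^{-1}+\epsilon_N),
\end{equation}
where $\epsilon_N>0$ tends to zero and is independent of $M$ and $\lambda$.

\emph{Step 5: the infrared bound.}
Let $Z_x=\sum_z\theta_zw_{2x,z}$. Neighboring tubes are joined by two bonds at each height, and different pairs of tubes use different bonds. Also $\|v_i\|\le\Lambda$ on tubes. Thus (\ref{transport}) and (\ref{R}) give
\[
\sum_{\langle xy\rangle}|\E F(Z_x-Z_y)|^2+\eta\sum_x|\E F(Z_x-1)|^2\le R\,\cE(F),
\]
where $\eta=R\lambda/\Lambda>0$ is independent of $M$. Take $F=M^{-1}\sum_xe^{ipx}Y_x$. By translation invariance,
\begin{equation}\label{IR}
(\omega_p+\eta)\,\Big|\sum_xe^{ipx}\,\mathrm{Cov}(Y_x,Z_0)\Big|^2\le R\sum_xe^{ipx}\,\cE(Y_0,Y_x).
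\end{equation}

The kernel $\zeta_x=M^{-2}\sum_pe^{ipx}(\omega_p+\eta)^{-1/2}$ is nonnegative, being a positive mixture of heat kernels. Solve (\ref{IR}) for the Fourier transform of the covariance and average over $p$. The Schwarz inequality and the sign in (\ref{Y}) give
\[
\mathrm{Cov}(Y_0,Z_0)\le\Big(R\,\zeta_0\sum_x\zeta_x\,\cE(Y_0,Y_x)\Big)^{1/2}
\le\zeta_0\sqrt{R\,\cE(Y_0)} .
\]
By (\ref{norms}) the left side is $(1+o(1))\Lambda-1$. By (\ref{Y}) and (\ref{R}) the right side is at most $\zeta_0\Lambda(2/\sqrt K+o(1))$. Since $\lim_M\zeta_0\le I$, division by $\Lambda$ gives
\begin{equation}
\liminf_{M\to\infty}\Lambda^{-1}\ge1-2I/\sqrt K-o(1),
\end{equation}
uniformly in $\lambda$.

Finally, H\"older's inequality applied to $\psi^2=(\psi A_i)^{2/3}(v_i^2)^{1/3}$ yields
\[
\langle a_i\rangle^2\ge\|v_i\|^{-2}=(1-o(1))N\rho_z/\Lambda .
\]
As $\langle n_i\rangle=N\rho_z+o(N)$, part (b) follows.

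\section{Insulating phase}

Assume $J<\infty$. We first find the gap of an isolated cell, and then show that it survives the tunneling.

Consider one tube with $k=yN$ atoms. Let $\phi$ be the GP solution with $\|\phi\|^2=y$, and put $e(y)=\langle\phi,h\phi\rangle+\frac g2\sum_z\phi_z^4$. Then $e'$ is the inverse function of $\sigma$, so $e''>0$ and $e''(1)=1/\kappa$. In this sector the tube Hamiltonian, without the $\mu$ term, is exactly $Ne(y)+G$, with $G$ as in (\ref{G}). Its lowest eigenvalue therefore obeys $E_k\ge Ne(y)$.

For $\frac12\le y\le2$ we use the excitation representation of Ref.~\cite{lnss} and an expansion of the kind developed in Ref.~\cite{bps}. Put $\hat\phi=\phi/\sqrt y$ and $\epsilon=k^{-1/2}$. Let $\tilde a_z$ be the part of $a_z$ orthogonal to the mode $\phi$, and let $\mathcal N=\sum_z\tilde a_z^\dagger\tilde a_z$. On the space $\mathcal N\le k$,
\begin{gather*}
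G=[D]+\frac{gy}2\sum_zQ_z^2,\\
Q_z=\hat\phi_z\big(\tilde a_z^\dagger\sqrt{1-\epsilon^2\mathcal N}+\mathrm{h.c.}\big)
+\epsilon\big(\tilde a_z^\dagger\tilde a_z-\hat\phi_z^2\mathcal N\big).
\end{gather*}
At $\epsilon=0$ this is a positive definite harmonic oscillator with $L-1$ modes, depending smoothly on $y$.

The two lowest eigenvalues converge to those of the oscillator, uniformly in $y$. The upper min-max bounds follow from trial vectors with finitely many excitations. For the lower bounds, $G\ge\mathcal N/C$ makes normalized sequences of bounded energy precompact, and the sum of squares is lower semicontinuous along convergent sequences. Each sector thus has a gap of order one.

Second order perturbation theory in $\epsilon$ gives an approximate eigenvector that is a Gaussian times a polynomial. It has all moments of $\mathcal N$, so its residual is $O(\epsilon^3)$, also after restriction to $\mathcal N\le k$. The gap identifies the corresponding eigenvalue as the lowest one. The first order vanishes by parity. Hence
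\[
E_k=Ne(y)+e_0(y)+e_1(y)/N+O(N^{-3/2})
\]
with smooth $e_0$ and $e_1$, and
\begin{equation}
E_{k+1}-2E_k+E_{k-1}=e''(y)/N+O(N^{-3/2}).
\end{equation}

Set $\mu_0=(E_{N+1}-E_{N-1})/2=\bar\mu+O(1/N)$. The sequence $E_k-\mu_0k$ is convex for $N/2\le k\le2N$. Its minimum is at $k=N$, and the next value is higher by $(1+o(1))/(2\kappa N)$. For the remaining $k$, the bound $E_k\ge Ne(y)$ gives an excess of at least $N/C$. In the barriers $D_b=h+W-\mu_0\ge1/C$, so their ground state is empty. Let $H_x$ be the Hamiltonian of cell $x$ at $t=\lambda=0$ and $\mu=\mu_0$, minus its ground state energy. For large $N$ it has a unique ground state and a gap of at least
\[
\Delta=1/(3\kappa N).
\]

We now use Theorem 1 of Yarotsky \cite{yar}. It concerns translation invariant Hamiltonians $\sum_x(\mathsf H_x+\mathsf P_x)$ on a periodic square lattice, whose sites may carry infinite-dimensional spaces. Both terms act on $x+\Lambda_0$ for a fixed finite set $\Lambda_0$. The operator $\mathsf H_x$ is diagonal in a product basis, annihilates the product of the reference vectors of the sites, and is at least $1$ on the orthogonal complement. The theorem provides $\alpha_*,\beta_*>0$, depending only on $\Lambda_0$, such that the form bound
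\begin{equation}\label{yar}
\pm\mathsf P_x\le\alpha_*\mathsf H_x+\beta_*
\end{equation}
implies a unique ground state with a gap uniform in the volume. On bounded local observables this state has an infinite-volume limit with exponential clustering. The limit is analytic in any parameter on which the resolvent of $\mathsf H_x+\mathsf P_x$ depends analytically within (\ref{yar}).

Take $\Lambda_0=\{(0,0),(1,0),(0,1)\}$ and $\mathsf H_x=\Delta^{-1}\sum_{x'\in x+\Lambda_0}H_{x'}$. Up to a constant, $3H/\Delta$ has the required form. The term $\mathsf P_x$ is $3/\Delta$ times the sources of one cell, four tube--barrier couplings and four barrier--barrier couplings. Each of the last four is bounded by $C/N$ times the adjacent cell Hamiltonians. For a tube $c$, a barrier column $b$ and any $\vartheta>0$,
\[
\pm t\sum_z(a^\dagger_{cz}a_{bz}+\mathrm{h.c.})\le\vartheta[D_b]_b+\vartheta^{-1}t^2[D_b^{-1}]_c .
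\]
Here $[D_b]_b$ is at most the Hamiltonian of the cell containing $b$.

For the tube in cell $x$ we have $G_c\le H_x+C$. Hence $\hat N_c\le2N+C(H_x+1)$, and the number of atoms outside $\phi[\mu_0]$ is at most $C(H_x+1)$. A positive matrix is at most twice its block diagonal part with respect to $\phi$ and its complement. So, for large $N$,
\[
t^2[D_b^{-1}]_c\le5J/N+CH_x/N^2 .
\]
At $\lambda=0$ these estimates add up to
\begin{equation}
\pm\mathsf P_x\le(12\vartheta+o(1))\,\mathsf H_x+180K/\vartheta .
\end{equation}
Choose $\vartheta=\alpha_*/24$ and $K_0=\vartheta\beta_*/360$. If $K<K_0$, then (\ref{yar}) holds with room to spare. It still holds for smaller $t$, and for $|\lambda|$ below an $N$-dependent threshold.

At $\lambda=0$ the ground state stays unique as $t$ is switched on, so it keeps exactly $NM^2$ atoms. By (\ref{local}), $\langle n_i^2\rangle$ is bounded uniformly in $M$. Cutting off $a_i$ at occupation $k$ therefore changes one- and two-point functions by $O(k^{-1/2})$ at fixed $N$. Clustering, with $k$ growing at a small exponential rate in the distance, gives exponential decay of $\langle a_i^\dagger a_j\rangle$. The same cutoff and analyticity in $\lambda$ give
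\[
\lim_{\lambda\to0}\limsup_M\langle a_i\rangle_{\mu_0,\lambda}=0 .
\]

It remains to pass to fixed filling. Let $\mathcal A=\sum_i(a_i+a_i^\dagger)$, and let $E(\lambda)$ be the ground state energy at $\mu_0$. The state $\psi$ has the same mean atom number as the ground state at $(\mu_0,0)$. Its minimality thus gives $\langle H_{\mu_0,\lambda}\rangle_\psi\le E(0)$. Hence
\[
E(0)-2\lambda\langle\mathcal A\rangle_{\mu_0,2\lambda}\le E(2\lambda)\le E(0)-\lambda\langle\mathcal A\rangle_\psi ,
\]
so $\langle\mathcal A\rangle_\psi\le2\langle\mathcal A\rangle_{\mu_0,2\lambda}$. Since every $\langle a_i\rangle_\psi$ is nonnegative, the order parameter vanishes. This proves part (c).

\section{Periodic and quasiperiodic potentials}

Consider a tube of unit length and a continuous periodic function $f$ on it, shifted so that $\min f=0$. To resolve it on a fine mesh, set $f_z=f(z/L)$, $s=s_0L^2$ and $g=g_0L$. We assume only that the zero set of $f$ has measure zero. Both potentials of Ref.~\cite{cl2}, the cosine and the bichromatic lattice with ratio $89/55$, are nonconstant trigonometric polynomials and so qualify.

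\begin{theorem}\label{T2}
Fix such an $f$, any $s_0,g_0>0$ and any $B>1$. There are $V_1,W_0>0$ such that each $W\ge W_0$ admits a $V_2>BV_1$ with the following property. For all sufficiently large $L$, then all sufficiently large $N$, and all
\[
2\sqrt{g_0W}\le\tau\le2B\sqrt{g_0W},
\]
the array is a 3D SF near $V=0$, a 2D MI for $V_1\le V\le BV_1$, and a 3D SF for $V_2\le V\le BV_2$. In the last range $\mathcal C\to1$ as $N\to\infty$. The tubes are coherent, in the sense of Theorem \ref{T1}(a), for all $0\le V\le BV_2$.
\end{theorem}

To prove this, we first show that
\begin{equation}\label{limits}
\bar\mu-\varepsilon_0\to\infty\quad\text{and}\quad\kappa\to0
\qquad\text{as }V,L\to\infty\text{ jointly}.
\end{equation}
Since $h\ge0$, we have $\bar\mu\le2e(1)$. Smooth trial functions concentrated near a zero of $f$ then give $\bar\mu=o(V)$. Fix $\delta>0$ and let $S=\{z:f_z\le\delta\}$. The GP equation gives $\sum_{z\notin S}\rho_z\le\bar\mu/(V\delta)=o(1)$, and therefore
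\[
\bar\mu-\varepsilon_0\ge g\sum_z\rho_z^2\ge(1-o(1))\,g_0L/|S| .
\]
Our assumption on $f$ implies $\limsup_L|S|/L\to0$ as $\delta\to0$. This proves the first limit.

For the second, (\ref{kappa}) gives $\sum_{z\in S}\xi_z\le\sqrt{\kappa|S|/g}$. Choose $a>0$ so that $f>\delta/2$ within distance $2a$ of $\{f>\delta\}$. In that region, for large $V$ and $L$,
\[
\phi_{z+1}+\phi_{z-1}-2\phi_z\ge\frac{V\delta}{4s}\,\phi_z .
\]
Take $z\notin S$. One of its neighbors, say $z+1$, has $\phi_{z+1}\ge\phi_z$. Then $\phi$ increases for $2aL$ steps in that direction, and $\phi_{z+j}\ge V\phi_z/C$ for $aL\le j\le2aL$, with $C$ independent of $V$ and $L$.

By the first term of (\ref{kappa}), one of these sites has $\xi_{z+j}\le C\sqrt\kappa/L$. Sum the differences of $\xi/\rho$ from $z$ to that site. The monotonicity of $\phi$ and the second term of (\ref{kappa}) give
\[
\xi_z\le\frac{\rho_z}{\rho_{z+j}}\,\xi_{z+j}+\phi_z\sqrt{2L\kappa/s}
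\le C\sqrt\kappa\,\Big(\frac1{V^2L}+\frac{\phi_z}{\sqrt L}\Big).
\]
The sum over $z\notin S$ is $o(1)\sqrt\kappa$. Since $\kappa=\sum_z\xi_z$, we obtain $\sqrt\kappa\le\sqrt{|S|/(g_0L)}+o(1)$, which completes (\ref{limits}).

Now choose $V_1$ so that $\kappa\le K_0/(9B^2g_0)$ for $V\ge V_1$ and large $L$. Put $W_0=2g_0+4BV_1\max f$. The three regimes follow.
\begin{itemize}
\item At $V=0$ the density is uniform, and $K=\tau^2/[g_0(W-g_0)]>4>4I^2$.
\item For $V_1\le V\le BV_1$, a constant trial function gives $\bar\mu\le g_0+2V\max f\le W/2$. Hence $J\le2\tau^2/W\le8B^2g_0$ and $K<K_0$.
\item By (\ref{limits}), the barriers are flooded for all $V$ above some $V_2$, and then $K=\infty$.
\end{itemize}
Theorem \ref{T1} now proves Theorem \ref{T2}. Since $\tau=Nt$, at fixed $g$ and sufficiently small fixed $t$ the admissible atom numbers span the arbitrarily large factor $B$.

The mechanism is the competition identified in Refs.~\cite{cl1,cl2}, and it is explicit at weak coupling. Let $\varphi$ be the normalized ground state of $h$, and let $u=g\sum_z\varphi_z^4$. As $g\to0$ with $W/g$ and $\tau/g$ fixed, (\ref{K}) becomes
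\begin{equation}
K\simeq\frac{\tau^2}{u\,(W-u)}\qquad(u<W).
\end{equation}
Compressing the tube raises $u$. At first this mainly raises the charging energy, and $K$ falls. Beyond $u=W/2$ the lowering of the effective barrier dominates, and $K$ diverges at $u=W$.

\section{Multi-well potential}

The quantity $\bar\mu-\varepsilon_0$ need not be monotone in $V$. It drops when the condensate is shared between two wells, so the barriers can flood and empty repeatedly.

\begin{theorem}\label{T3}
For every $r$ there are $L,f,s,g,\tau,W$ and amplitudes
\[
0<V_0<V_0'<V_1<\dots<V_{r-1}'<V_r
\]
such that, for all sufficiently large $N$, the array is a 3D SF near every $V_j$ and a 2D MI near every $V_j'$.
\end{theorem}

For the proof take $s=1$. On the infinite chain, the well $f=-\delta_0$ has a normalized bound state $\varphi_z\propto x^{|z|}$, where $x^{-1}-x=V$. Let $\Pi$ be the value of $\sum_z\varphi_z^4$ at $V=1$. Choose $V_0<\dots<V_r$ so close to $1$ that this sum stays within $5\%$ of $\Pi$ on $[V_0,V_r]$. With $x_j=x(V_j)$, define
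\[
f^{(j)}=-\delta_0+\epsilon\,(x_j^4\delta_0-2x_j^2\delta_1).
\]
The perturbation shifts the bound state energy of well $j$ by
\[
\epsilon V\varphi_0^2\big[(x_j^2-x^2)^2-x^4\big]+O(\epsilon^2).
\]
Fix $\epsilon>0$ small. Then well $j$ is strictly the lowest at $V=V_j$, and each well state $\varphi^{(j)}$ has $\sum_z(\varphi^{(j)}_z)^4$ within $10\%$ of $\Pi$.

Place the $r+1$ wells on a ring, with separations tending to infinity with $L$. Up to $O(\epsilon)$ the potential has rank $r+1$, so the lowest $r+1$ levels are separated from the rest. The truncated well states are approximate eigenvectors with disjoint supports. The ground state of $h$ is therefore
\[
\varphi=\sum_jc_j(V)\varphi^{(j)}+o(1),
\]
uniformly in $V$, with continuous coefficients and $c_j(V_j)^2\to1$. There is thus a $V_j'\in(V_j,V_{j+1})$ at which $c_j^2=\frac12$, and there $\sum_lc_l^4\le\frac12+o(1)$. For a large fixed $L$ it follows that $\sum_z\varphi_z^4>0.8\,\Pi$ at every $V_j$, while $\sum_z\varphi_z^4<0.6\,\Pi$ at every $V_j'$.

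The GP equation gives
\[
\frac{\bar\mu-\varepsilon_0}g=\frac{\langle\varphi,\phi^3\rangle}{\langle\varphi,\phi\rangle}\longrightarrow\sum_z\varphi_z^4\qquad(g\to0).
\]
Take $g$ small and $W=0.7\,g\Pi$. At every $V_j$ we then have $K=\infty$, whatever the value of $\tau$. At every $V_j'$, $K$ is finite and proportional to $\tau^2$. Choosing $\tau$ small and applying Theorem \ref{T1} completes the proof.

\section{Conclusions}

We have proved that the exact ground state of an array of boson tubes can pass from a 3D SF to a 2D MI and back as a longitudinal potential is strengthened. Both phases are established in the thermodynamic limit, through the single quantity $K=\kappa J$. The effect needs neither quasiperiodicity nor a finely tuned atom number, and it can repeat any number of times. The periodic example of Ref.~\cite{cl2}, in which the tubes lost coherence, had one atom per longitudinal well. At large filling that obstruction is absent.

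The results concern the anisotropic lattice Hamiltonian (\ref{H}), with two points per transverse period and with $N$ taken large after $L$. We have not evaluated $K_0$ or the threshold on $N$, so the theorems do not test the specific $^{87}$Rb parameters of Ref.~\cite{cl2}. It remains to locate the transition within $K_0\le K\le4I^2$, and to treat a continuous transverse potential and an external trap.

\end{document}
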